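\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lk}{{\rm link}}
\newcommand{\rg}{{\rm ring}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Global branches of standing localized waves \\ and the ground state of small mass on a periodic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the focusing cubic nonlinear Schr\"odinger (NLS) equation on the periodic graph made of rings
joined by links. Pelinovsky and Schneider found two families of positive standing waves of small amplitude,
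centered on a link and on a ring, and conjectured that the first one is the ground state of small mass.
We show that both families exist for all negative frequencies and that each is unique among single-hump
waves with the same center. We then compute the leading term of their exponentially small energy difference
and determine its sign for every length of the links. The conjecture turns out to be false:
the ground state of small mass is unique and is centered on a ring, whereas the wave centered on a link is
linearly unstable. The sign is obtained from an invariant cone for a nonlinear Volterra equation.
\end{abstract}

\section{Introduction}

The nonlinear Schr\"odinger (NLS) equation on a metric graph models waves in a network of thin
waveguides; see \cite{KNP} for a survey. If the graph is periodic, then long waves of small amplitude are
governed by the homogeneous NLS equation on the line \cite{GPS}. That equation is invariant under all
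translations, so it cannot tell where in the periodicity cell a standing wave prefers to sit.
The position is decided by terms that are exponentially small in the amplitude.

For smooth periodic potentials, this pinning effect has been described by formal asymptotic methods
in \cite{HAY,PSK}. For the discrete NLS equation, an exponentially small upper bound on the energy difference between
on-site and off-site waves is proved in \cite{JW}. In the language of dynamical systems, the question
is one of separatrix splitting under a fast forcing of order one. Asymptotic formulas for such problems
\cite{BFGS} contain a Stokes constant that is not given by the Melnikov integral and has to be shown
to be nonzero by separate means.

We consider the NLS equation
\begin{equation}\label{NLS}
i\partial_t u=\partial_x^2u+2|u|^2u
\end{equation}
on the periodic graph $\Gamma$ of \cite{PS}. With $P=L+\pi$, its $n$-th cell consists of a link $[nP,nP+L]$
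and a ring formed by two semicircles, each identified with $[nP+L,(n+1)P]$.
Functions are continuous at the vertices and satisfy the Kirchhoff conditions there.
A standing wave $u=e^{i\Lambda t}\phi(x)$ is given by a {\em bound state}, that is, a real nonzero solution $\phi\in H^2(\Gamma)$ of
\begin{equation}\label{stat}
-\partial_x^2\phi-2\phi^3=\Lambda\phi,\qquad \Lambda=-\epsilon^2<0 .
\end{equation}
Bound states are critical points of the action $H_\Lambda=E-\Lambda Q$, where
$$
E(u)=\int_\Gamma\left(|\partial_xu|^2-|u|^4\right)dx,\qquad Q(u)=\int_\Gamma|u|^2dx
$$
are the energy and the mass. A {\em ground state} of mass $q$ is a minimizer of $E$ in $H^1(\Gamma)$ subject to $Q=q$.
We call a bound state {\em single-hump} if it is positive, takes equal values on the two semicircles of each ring,
and is increasing for $x<x_0$ and decreasing for $x>x_0$, for some $x_0$.

Pelinovsky and Schneider \cite[Theorem 1.1]{PS} proved that, for small $|\Lambda|$, there are two positive, exponentially decaying
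bound states, symmetric about the midpoints $L/2$ and $L+\pi/2$ of a link and of a ring.
They conjectured \cite[Remark 1.2]{PS} that the first one is the ground state of small mass,
and expected both families to continue to $\Lambda=-\infty$.
Later, Pankov \cite{Pankov} obtained bound states of least action on general periodic graphs, and Dovetta \cite{Dov} obtained
ground states of every mass. These variational results do not locate the minimizers.
For large mass, states concentrated on a single edge were constructed and compared in \cite{BMP}, with $\Gamma$ among the examples.
Traveling waves and bistable fronts on $\Gamma$ are studied in \cite{LPS} and \cite{MOS}.

Our first result removes the smallness assumption from the theorem of \cite{PS} and adds uniqueness.

\begin{theorem}\label{thm-global}
For every $L>0$ and every $\Lambda<0$, equation (\ref{stat}) has exactly one single-hump bound state $\phi_\lk$ with maximum at
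$L/2$, and exactly one single-hump bound state $\phi_\rg$ with maximum at $L+\pi/2$.
Each of them is symmetric about its maximum, decays exponentially, depends real-analytically on $\Lambda\in(-\infty,0)$, and satisfies
$\frac34|\Lambda|\le\|\phi\|_{L^\infty}^2\le\frac32|\Lambda|$.
\end{theorem}

Our second result settles the conjecture, in the negative. Throughout the paper,
$$
\ell=L+\pi/2,\qquad \nu=\sqrt{(L+\pi/2)(L+2\pi)},\qquad \mu=\nu/\ell .
$$

\begin{theorem}\label{thm-small}
For every $L>0$ there are positive constants $\Lambda_0$, $q_0$, and $K$ with the following properties,
where $\Lambda=-\epsilon^2\in(-\Lambda_0,0)$.
\begin{itemize}
\item[(i)] Up to translations by periods, $\phi_\lk$ and $\phi_\rg$ are the only single-hump bound states.
They are also the only positive bound states with $H_\Lambda\le2\mu\epsilon^3$.
\item[(ii)] Both states have action $(\frac43+o(1))\mu\epsilon^3$ as $\epsilon\to0$, and
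\begin{equation}\label{gap-action}
H_\Lambda(\phi_\lk)-H_\Lambda(\phi_\rg)=(K+o(1))\,e^{-\pi^2/(\nu\epsilon)}>0 .
\end{equation}
\item[(iii)] The state $\phi_\rg$ is orbitally stable in $H^1(\Gamma)$. The linearization of (\ref{NLS}) at $\phi_\lk$ has a positive real eigenvalue.
\item[(iv)] For $q\in(0,q_0)$, each family contains exactly one state of mass $q$ with $\Lambda\in(-\Lambda_0,0)$.
The one centered on a ring is the unique ground state of mass $q$, up to phase rotations and translations by periods.
The energies of the two states satisfy
\begin{equation}\label{gap-energy}
E_\lk(q)-E_\rg(q)=(K+o(1))\,e^{-2\pi^2/(\ell q)}\quad\mbox{as}\quad q\to0 .
\end{equation}
\end{itemize}
The constant is $K=64\pi^4\Theta/(\ell\nu^2)$, where $\Theta$ is defined by (\ref{Theta}) below.
\end{theorem}

\begin{remark}
The states of \cite{PS} have the soliton profile at leading order, so by (i) they coincide with $\phi_\lk$ and $\phi_\rg$.
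Their mass is asymptotic to $2\mu\epsilon$, see (\ref{mass}). Hence the bound of order $|\Lambda|^{1/2}$ stated in \cite{PS} for the $H^2$ norm
should be read as a bound on the $L^\infty$ norm.
\end{remark}

\begin{remark}
Theorem \ref{thm-small} cannot be extended to all frequencies. We prove in Proposition \ref{prop-sharp} that the difference
in (\ref{gap-action}) is negative for large $|\Lambda|$, and that further single-hump states exist at some frequency.
\end{remark}

The proof of Theorem \ref{thm-global} follows the classical shooting scheme for uniqueness \cite{Kwong}, with a supersolution
adapted to the graph. For Theorem \ref{thm-small} we work in the wavenumber domain, as in the formal theory of \cite{AY,HAY},
and use a variational reduction of the type introduced in \cite{AB}. The error of the reduced action is quadratic in the residual,
so the equation has to be solved only up to half of the first resonant wavenumber. This gives a formula for the Stokes constant
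that involves no singularities. Positivity in the Borel plane has been used before to show that a Stokes constant is nonzero, for instance in \cite{GS}.
Here the Fourier coefficients of the forcing change sign, and we use instead a cone defined by the modulus and the argument of Bloch functions.

Section 2 reduces (\ref{stat}) to an equation on the line and proves Theorem \ref{thm-global}. The constant $\Theta$ is defined
and shown to be positive in Section 3. Section 4 constructs approximate bound states and computes their action.
Theorem \ref{thm-small} is proved in Section 5, and its range of validity is discussed in Section 6.

\section{Shooting method for the bound states on $\Gamma$}

Let $w=1$ on the links and $w=2$ on the rings. For functions that agree on the two semicircles of each ring,
equation (\ref{stat}) and the vertex conditions are equivalent to $-(w\phi')'+\epsilon^2w\phi=2w\phi^3$ on $\R$. We set
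$$
y=\frac{2\pi}{\ell}\int_{L+\pi/2}^x\frac{dx'}{w(x')},\qquad m(y)=\frac{w^2}{\mu^2},\qquad
\delta=\frac{\nu\epsilon}{2\pi},\qquad X=\delta y,\qquad \phi=\epsilon\psi(X).
$$
The function $m$ is even and $2\pi$-periodic, has mean one, and is nonincreasing on $(0,\pi)$. Its two values have ratio $4$.
The midpoints of the rings are at $y\in2\pi\Z$ and those of the links are at $y\in\pi+2\pi\Z$.
With $m_\delta(X)=m(X/\delta)$, the equation becomes
\begin{equation}\label{ode}
\psi''+m_\delta f(\psi)=0,\qquad f(t)=2t^3-t,
\end{equation}
and
\begin{equation}\label{scaling}
H_\Lambda(\phi)=\mu\epsilon^3J_\delta(\psi),\quad
J_\delta(\psi):=\int_\R\left[\psi'^2+m_\delta(\psi^2-\psi^4)\right]dX,\quad
Q(\phi)=\mu\epsilon\int_\R m_\delta\psi^2dX .
\end{equation}

The two halves of a single-hump state solve problems on half-lines. After a shift, a possible reflection, and a dilation of $X$, these take the form
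\begin{equation}\label{half}
\psi''+n(X)f(\psi)=0\quad(X>0),\qquad \psi(0)=a,\quad\psi'(0)=0,\qquad 1\le n\le4 .
\end{equation}
We only assume that $n$ is measurable. Put
$$
c=1/\sqrt2,\qquad \Phi(t)=(t^2-\tfrac12)^2,\qquad \alpha=a^2-\tfrac12,
$$
so that $\Phi'=2f$. A positive solution is strictly concave where $\psi>c$ and strictly convex where $\psi<c$.
Thus a decreasing solution must have $a>c$. We divide $(c,\infty)$ into three sets.
We write $a\in\mathcal A$ if $\psi'$ has a zero in $X>0$ before $\psi$ vanishes, $a\in\mathcal B$ if $\psi$ vanishes first,
and $a\in\mathcal G$ if $\psi>0$ and $\psi'<0$ for all $X>0$. In the last case, $(\psi,\psi')\to(0,0)$ as $X\to\infty$.

\begin{lemma}\label{lem-shoot}
The sets $\mathcal A$ and $\mathcal B$ are open, and $\mathcal G$ is nonempty and compact. If $a\in\mathcal G$, then $\frac14\le\alpha\le1$,
and the value $p(t)$ of $|\psi'|$ at the point where $\psi=t$ satisfies
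\begin{align}
&p^2\ge\max\{\alpha^2-\Phi(t),\ \tfrac14-4\Phi(t)\},&& c\le t\le a,\label{p-top}\\
&\max\{t^2(1-t^2),\ \alpha^2-4\Phi(t)\}\le p^2\le4t^2,&& 0<t\le c.\label{p-bottom}
\end{align}
\end{lemma}

\begin{proof}
For $a\in\mathcal A$, the first positive zero of $\psi'$ lies in the region $0<\psi<c$, so $\psi'$ changes sign there.
For $a\in\mathcal B$, the first zero of $\psi$ is simple. Hence both sets are open.

As long as $\psi$ decreases, we may regard $n$ as a function of $t=\psi$, and $p^2(t)=\int_t^an\Phi'$.
Therefore $\alpha^2\le p^2(c)\le4\alpha^2$. If $\psi$ descends to $0$, then $p^2(c)-p^2(0)=\int_0^cn|\Phi'|\in[\frac14,1]$.
It follows that $a\in\mathcal A$ for $\alpha<\frac14$ and $a\in\mathcal B$ for $\alpha>1$. By connectedness, $\mathcal G$ is nonempty.
For $a\in\mathcal G$ we have $p(0)=0$, so that $p^2(c)\ge\max\{\alpha^2,\frac14\}$.
Integrating $(p^2)'=-n\Phi'$ from $a$, from $c$, and from $0$ gives (\ref{p-top}) and (\ref{p-bottom}).
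\end{proof}

The next lemma is the only place where the value $4$ of the ratio matters.

\begin{lemma}\label{lem-super}
Let $a\in\mathcal G$ and $b=4a^3/(6a^2-1)\in(c,a)$. There is a polynomial $G$, positive on $(0,b)$ and zero at $0$ and $b$,
such that $\zeta=G(\psi)$ satisfies $-\zeta''-nf'(\psi)\zeta>0$ almost everywhere in the region $\psi<b$.
\end{lemma}

\begin{proof}
Put $B=b^2$, $\beta=B-\frac12$, and $z=t^2$. A computation gives
$$
\beta=\frac{\alpha^2(8\alpha+3)}{2(3\alpha+1)^2}.
$$
The quotient $\beta/\alpha$ increases with $\alpha$, and $\beta/\alpha^2$ decreases. We take
$G(t)=t\,[B-z+\gamma(B^2-z^2)]$ with $\gamma\ge0$. At $\psi=t$,
$$
-\zeta''-nf'\zeta=-G''p^2-n(f'G-fG')=2t^3\left\{(3+10\gamma z)\frac{p^2}{z}-2n\left[\beta+\gamma(B^2-z+z^2)\right]\right\}.
$$
Since $B^2-z+z^2=\beta+\beta^2+(z-\frac12)^2>0$ and $n\le4$, it suffices to prove
\begin{equation}\label{star}
(3+10\gamma z)\frac{p^2}{z}>8\beta+8\gamma(B^2-z+z^2),\qquad0<z\le B .
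\end{equation}
For $\frac12\le z\le B$, the right-hand side is largest at $z=B$. By (\ref{p-top}), inequality (\ref{star}) holds on this interval if
\begin{equation}\label{star-top}
\max\{\alpha^2-\beta^2,\ \tfrac14-4\beta^2\}>8B\beta\,\frac{1+2\gamma B}{3+10\gamma B}.
\end{equation}

{\em Case $\frac35\le\alpha\le1$.} We choose $\gamma=0$. Then (\ref{star-top}) follows from $3\alpha^2>11\beta^2+4\beta$, which is equivalent to
$$
268\alpha^4+192\alpha^3-51\alpha^2-64\alpha-12>0 .
$$
This polynomial exceeds $7$ at $\alpha=\frac35$, and it is increasing after division by $\alpha^3$.
For $z\le\frac12$ we claim that $p^2\ge\alpha z$. If $z\le1-\alpha$, this follows from $p^2\ge z(1-z)$.
On $[1-\alpha,\frac12]$, it follows from (\ref{p-bottom}) because the concave function $\alpha^2-4(z-\frac12)^2-\alpha z$ has the
nonnegative endpoint values $(2\alpha-1)(1-\alpha)$ and $\alpha(\alpha-\frac12)$.
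As $\beta\le\frac{11}{32}\alpha$, we have $3\alpha>8\beta$, and (\ref{star}) holds.

{\em Case $\frac14\le\alpha\le\frac35$.} We choose $\gamma=\frac25$ and note that $\beta<0.18$. For $z\le\frac12$ we use $p^2/z\ge1-z$.
The function $(3+4z)(1-z)-8\beta-\frac{16}5(B^2-z+z^2)$ is concave. It exceeds $0.08$ at $z=0$ and $0.38$ at $z=\frac12$,
so (\ref{star}) holds for $z\le\frac12$. Since $B\ge\frac12$, the right-hand side of (\ref{star-top}) is less than $\frac94B\beta$.
If $\alpha\le\frac9{20}$, then $\beta<\frac18$, and $\frac14-4\beta^2>\frac3{16}>\frac{45}{256}>\frac94B\beta$.
If $\frac9{20}\le\alpha\le\frac35$, then $\beta/\alpha<0.3$ and $\beta/\alpha^2<0.6$, and
$\beta^2+\frac94B\beta=\frac{13}4\beta^2+\frac98\beta<0.97\alpha^2$. This proves (\ref{star-top}).
\end{proof}

\begin{proposition}\label{prop-half}
The set $\mathcal G$ is a single point. For the corresponding solution $\psi$, the problem
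$v''+nf'(\psi)v=0$, $v'(0)=0$, has no nonzero solution in $H^1(0,\infty)$.
\end{proposition}

\begin{proof}
Let $a\in\mathcal G$ and $v=\partial_a\psi$. This function solves the linearized equation with $v(0)=1$ and $v'(0)=0$.
The function $N(t)=t-f(t)/f'(t)$ increases on $[c,a]$ from $c$ to $b$.
For a constant $\kappa$, the Wronskian $\Omega_\kappa=v'(\psi-\kappa)-v\psi'$ vanishes at $X=0$ and satisfies
$$
\Omega_\kappa'=nvf'(\psi)\,[\kappa-N(\psi)]\qquad\mbox{where }\psi\ge c .
$$
If $v$ were positive in the region $\psi>c$, then $\Omega_c$ would be negative at the point where $\psi=c$, whereas it equals $-v\psi'\ge0$ there.
Hence $v$ has a first zero $X_1$, with $\psi(X_1)>c$ and $v'(X_1)<0$. Now $\Omega_b(X_1)\ge0$ gives $\psi(X_1)\le b$.

Let $\zeta$ be given by Lemma \ref{lem-super} and put $\Omega=v'\zeta-v\zeta'$. Then $\Omega(X_1)\le0$, and
$\Omega'=v(-\zeta''-nf'\zeta)<0$ for $X>X_1$ as long as $v<0$. At a second zero of $v$ we would have $\Omega>0$, so there is none.
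Thus $\Omega$ stays below a negative constant for large $X$. Since $(\zeta,\zeta')\to0$, the pair $(v,v')$ is unbounded, which proves the second assertion.
For large $X$ we have $f'(\psi)<0$, so $v$ is negative and concave. Being unbounded, it eventually satisfies $v'<0$.

Fix $R$ such that $v(R)<0$, $v'(R)<0$, and $\psi(R)<1/\sqrt6$. Let $\tilde\psi$ be the solution for a value $\tilde a\ne a$ close to $a$.
It is positive and decreasing on $[0,R]$. The difference $h=\tilde\psi-\psi$ and its derivative have the sign of $a-\tilde a$ at $R$.
Since $f$ decreases on $[0,1/\sqrt6]$, the function $h''$ has the sign of $h$ for $X>R$, as long as $\tilde\psi$ stays positive and decreasing.
So $|h|$ grows at least linearly during this time. If $\tilde a>a$, then $\tilde\psi'<\psi'<0$ until $\tilde\psi$ vanishes, and $\tilde a\in\mathcal B$.
If $\tilde a<a$, then $\tilde\psi>\psi$ cannot decrease forever, and $\tilde a\in\mathcal A$.

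Consequently the compact set $\mathcal G$ is finite. The interval between two consecutive points of $\mathcal G$ would be covered by the disjoint open sets
$\mathcal A$ and $\mathcal B$ and would meet both. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
The coefficient $m_\delta$ is even about $X=0$ and about $X=\pi\delta$. Existence, uniqueness, and symmetry therefore follow from Proposition \ref{prop-half}.
The bounds on the amplitude and the exponential decay follow from Lemma \ref{lem-shoot}.

In the variable $y$, the equation is polynomial in $(\phi,\Lambda)$. On $H^1$ functions that are even about the given center, its linearization is Fredholm of index zero,
and it is injective by Proposition \ref{prop-half}. The implicit function theorem gives a local analytic branch, which is also continuous in the uniform $C^1$ norm.
This branch consists of single-hump states. On a large compact interval this follows from $C^1$ closeness and from strict concavity near the maximum.
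Outside of that interval $|\psi|<c$, so $\psi''$ has the sign of $\psi$, and a decaying solution that starts positive is positive and monotone.
By uniqueness, the local branches form one analytic branch over $(-\infty,0)$.
\end{proof}

\section{Volterra equation for the splitting constant}

Let $\mathcal P$ be the real Banach algebra of continuous $2\pi$-periodic functions $g$ with $g(-y)=\overline{g(y)}$.
We write $|g|_\infty$ for the supremum norm in $y$ and $\langle g\rangle$ for the mean value. Define
$$
D_k=-(\partial_y+ik)^2,\qquad K_kg=\sum_{j\ne0}\frac{\hat g_j}{(j+k)^2}e^{ijy},\qquad|k|\le\tfrac34 ,
$$
where $\hat g_j$ are the Fourier coefficients of a bounded periodic function $g$. Then
$|K_kg|_\infty+|\partial_yK_kg|_\infty\le C|g|_\infty$, and $D_k^{-1}g=k^{-2}\langle g\rangle+K_kg$ for $k\ne0$.
For functions of $k\ge0$, let $(g\star h)(k)=\int_0^kg(k')h(k-k')\,dk'$.

We shall see in Section 4 that the Bloch transform of the wave, after removal of its exponential factor, converges as $\delta\to0$
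to a solution $W:[0,\frac12]\to\mathcal P$ of
\begin{equation}\label{volterra}
W=\mathcal F(W):=2D_k^{-1}\left(m\,W\star W\star W\right),\qquad W(0)=1 .
\end{equation}
Let $M$ be a large constant, and put $\kappa=M^{-1/4}$ and $\omega_*(k)=k^{3/2}e^{Mk}$. The constants $C$ below do not depend on $M$.

\begin{lemma}\label{lem-volterra}
The iterates $W_0=1$, $W_{j+1}=\mathcal F(W_j)$ converge uniformly to a continuous solution $W$ of (\ref{volterra}),
and $|W(k)-1|_\infty\le\kappa\omega_*(k)$ if $M$ is large enough.
\end{lemma}

\begin{proof}
Since $m>0$ and $\langle m\rangle=1$, we have $|D_k^{-1}(mg)|_\infty\le(k^{-2}+C)|g|_\infty$. On the ball $|W-1|_\infty\le\kappa\omega_*$ this gives
$$
|\mathcal F(W)-\mathcal F(\tilde W)|_\infty\le\mathcal V\,|W-\tilde W|_\infty,\qquad
\mathcal V\eta:=6(k^{-2}+C)\,\big[(1+\kappa\omega_*)\star(1+\kappa\omega_*)\star\eta\big].
$$
We have $1\star1\star\omega_*\le\min\{\frac4{35}k^2,M^{-2}\}\,\omega_*$, while $1\star\omega_*\star\omega_*$ and $\omega_*\star\omega_*\star\omega_*$ are at most $Ck^2\omega_*$.
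Hence, for large $M$,
\begin{equation}\label{contraction}
\mathcal V\omega_*\le\left(\tfrac{24}{35}+CM^{-2}+C\kappa\right)\omega_*\le\tfrac34\omega_* .
\end{equation}
Moreover, $\mathcal F(1)-1=k^2K_km$ is bounded by $CM^{-1/2}\omega_*\le\frac14\kappa\omega_*$.
So $\mathcal F$ is a contraction of the ball in the norm with weight $\omega_*$.
\end{proof}

We define the splitting constant by
\begin{equation}\label{Theta}
\Theta=\int_\Delta\left\langle m\,e^{iy}\,W(k_1)W(k_2)W(k_3)W(k_4)\right\rangle dk_1dk_2dk_3,
\end{equation}
where $\Delta$ is the set on which $k_1+k_2+k_3+k_4=1$ and $0<k_j\le\frac12$ for all $j$.

To find its sign, we pass to the Bloch functions $u=e^{iky}W$ on $[0,\pi]$. Let $0<k\le\frac12$ and $\tau=\pi k$.
The symmetry and periodicity of $W$ turn into the boundary conditions
\begin{equation}\label{bc}
\im u(0)=\re u'(0)=0,\qquad\im\left(e^{-i\tau}u(\pi)\right)=\re\left(e^{-i\tau}u'(\pi)\right)=0 .
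\end{equation}
Denote by $G_kg$ the unique solution of $-u''=g$ subject to (\ref{bc}). The real-linear operator $G_k$ represents $e^{iky}D_k^{-1}e^{-iky}$.

For $0<k\le1$, let $\mathcal C_k$ be the class of functions $\rho(y)e^{i\vartheta(y)}$ on $[0,\pi]$, where $\rho\ge0$ is nonincreasing
and $\vartheta$ is measurable with $0\le\vartheta(y)\le ky$. Clearly $\mathcal C_{k_1}\mathcal C_{k_2}\subset\mathcal C_{k_1+k_2}$ and $m\,\mathcal C_k\subset\mathcal C_k$.
These classes are defined by a nonlinear condition, so we need a convex subclass in order to integrate.
For $k\le\frac12$, let $\mathcal K_k$ be the closed convex cone of all $u\in C^1([0,\pi])$ such that $u(y)$ lies in the closed sector $0\le\arg u\le ky$ and
\begin{equation}\label{dual}
\re Y\ge0,\qquad\re\left(e^{-i\tau}Y\right)\ge0,\qquad\mbox{where}\quad Y:=iku-u'.
\end{equation}

\begin{lemma}\label{lem-cone}
If $0<k\le\frac12$, then $G_k\mathcal C_k\subset\mathcal K_k\subset\mathcal C_k$.
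\end{lemma}

\begin{proof}
Inequalities (\ref{dual}) imply $\re(e^{-i\theta}Y)\ge0$ for all $\theta\in[0,\tau]$. For $u\in\mathcal K_k$ we thus have
$\frac12(|u|^2)'=-\re(\bar uY)\le0$, which proves the second inclusion.

Let $g=\rho e^{i\vartheta}$ and $u=G_kg$. Solving the boundary-value problem, we find $u'(0)=i\gamma$ with
$\gamma\sin\tau=\int_0^\pi\rho\cos(\tau-\vartheta)\,dt$, and
\begin{equation}\label{explicit}
\re u'(y)=-\int_0^y\rho\cos\vartheta\,dt,\qquad\im u(y)=\gamma y-\int_0^y(y-t)\rho\sin\vartheta\,dt .
\end{equation}
Hence $\re Y(y)=\int_0^\pi\rho(t)\,h_y(t,\vartheta(t))\,dt$, where
$$
h_y(t,\theta)=\begin{cases}(1-ky\cot\tau)\cos\theta-kt\sin\theta,&t<y,\\[2pt]
-ky\cos(\tau-\theta)/\sin\tau,&t>y.\end{cases}
$$
Note that $ky\cot\tau\le\tau\cot\tau\le1$. The kernel has three properties.
\begin{itemize}
\item It is nonincreasing in $\theta\in[0,\tau]$.
\item The function $t\mapsto h_y(t,kt)$ is nonincreasing for $t<y$ and nonpositive for $t>y$.
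So there is $t_*$ such that it is nonnegative for $t<t_*$ and nonpositive for $t>t_*$.
\item We have $\int_0^\pi h_y(t,kt)\,dt=0$, because $g=e^{iky}$ gives $u=k^{-2}e^{iky}$ and $Y=0$.
\end{itemize}
For $g\in\mathcal C_k$ they yield
$$
\re Y(y)\ge\int_0^\pi\rho(t)h_y(t,kt)\,dt=\int_0^\pi\left(\rho(t)-\rho(t_*)\right)h_y(t,kt)\,dt\ge0 .
$$
The reflected function $\tilde u(y)=e^{i\tau}\overline{u(\pi-y)}$ also satisfies (\ref{bc}). Its source has nondecreasing modulus, and its argument at $t$ lies in $[kt,\tau]$.
Both inequalities above are then reversed, so $\re\tilde Y\le0$. Since $\re\tilde Y(y)=-\re(e^{-i\tau}Y(\pi-y))$, we have proved (\ref{dual}).

It remains to locate $\arg u$. By (\ref{explicit}), $\im u(y)\ge y\cot\tau\int_0^\pi\rho\cos\vartheta\,dt\ge0$.
Also, $\re u$ is nonincreasing and $\re u(\pi)=\cot\tau\,\im u(\pi)\ge0$. Thus $u$ lies in the first quadrant.
The function $\eta=-\im(e^{-iky}u)$ vanishes at $0$ and $\pi$, and
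$$
-\eta''+k^2\eta=-\im\left(e^{-iky}g\right)+2k\re\left(e^{-iky}Y\right)\ge0 .
$$
By the maximum principle $\eta\ge0$, that is, $\arg u\le ky$.
\end{proof}

\begin{proposition}\label{prop-Theta}
The constant $\Theta$ is positive.
\end{proposition}

\begin{proof}
Put $u_j(k)=e^{iky}W_j(k)$. Then $u_0(k)\in\mathcal C_k$ and
$$
u_{j+1}(k)=2\int_{k_1+k_2+k_3=k,\ k_i>0}G_k\left[m\,u_j(k_1)u_j(k_2)u_j(k_3)\right]dk_1dk_2 .
$$
If $u_j(k')\in\mathcal C_{k'}$ for all $k'$, then the integrand belongs to $\mathcal K_k$ by Lemma \ref{lem-cone}, and so does the integral.
By induction and uniform convergence, $u(k):=e^{iky}W(k)\in\mathcal C_k$ for all $k\in(0,\frac12]$.

Next we show that $u(k,y)\ne0$ for $y<\pi$. The value $u(k,0)=\max_y|u(k,y)|$ is positive for small $k$.
If it had a first zero $k$, then $u(k)$ would vanish identically, and so would $(u\star u\star u)(k)$.
But at $y=0$ this is a convolution of positive functions. Hence $u(k,0)>0$ for all $k$.
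The function $\re u(k,\cdot)$ is nonnegative, and it is concave because $\re(u\star u\star u)\ge0$. So it is positive on $[0,\pi)$.

On $\Delta$ we can therefore write $m\prod_ju(k_j)=\rho e^{i\vartheta}$, where $0\le\vartheta(y)\le y$ and $\rho$ is nonincreasing,
with a strict downward jump at the discontinuity of $m$. The integrand of (\ref{Theta}) equals
$$
\frac1\pi\int_0^\pi\rho\cos\vartheta\,dy\ge\frac1\pi\int_0^\pi\rho\cos y\,dy=\frac1\pi\int_0^{\pi/2}\left[\rho(y)-\rho(\pi-y)\right]\cos y\,dy>0 .\qedhere
$$
\end{proof}

\section{Approximate bound states near the bifurcation point}

From now on $\delta$ is small. We look for approximate solutions of (\ref{ode}) centered at $X=\sigma$ in the form
\begin{equation}\label{ansatz}
\Psi_\sigma(X)=\delta^{-1}\int_\R e^{ik(X-\sigma)/\delta}\,V(k,X/\delta)\,dk,\qquad V(k)\in\mathcal P,\quad V(-k)=\overline{V(k)} .
\end{equation}
The soliton $\Sigma_\sigma=\sech(\cdot-\sigma)$ corresponds to $S(k)=\frac12\sech(\pi k/2\delta)$. With $*$ denoting convolution on $\R$, we have
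$$
(k^2+\delta^2)S=2S^{*3},\qquad S_2:=S*S=\frac{k}{2\sinh(\pi k/2\delta)}\le(\delta+|k|)\,e^{-\pi|k|/2\delta}.
$$
We impose the equation only for $|k|\le k_0:=\frac12+\sqrt\delta$, that is, we solve
\begin{equation}\label{trunc}
D_kV+\delta^2mV=2mV^{*3}\quad\mbox{for }|k|\le k_0,\qquad V(k)=0\quad\mbox{for }|k|>k_0 .
\end{equation}

\begin{lemma}\label{lem-trunc}
For small $\delta$, problem (\ref{trunc}) has a solution with the symmetries in (\ref{ansatz}) such that
\begin{equation}\label{V-bounds}
|V(k)-S(k)|_\infty\le C(\delta+|k|)^{3/2}e^{-\pi|k|/2\delta},\qquad|\partial_yV(k)|_\infty\le C(\delta+|k|)^2e^{-\pi|k|/2\delta}.
\end{equation}
Moreover, $e^{\pi k/2\delta}V(k)\to W(k)$ in $\mathcal P$ as $\delta\to0$, for every $k\in(0,\frac12]$.
\end{lemma}

\begin{proof}
Let $M$ and $\kappa=M^{-1/4}$ be as in Section 3, and let $\delta\le1/(2M)$. Until $M$ is fixed, the constants depend neither on $M$ nor on $\delta$. Put
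$$
\omega_\alpha(k)=(\delta+|k|)^\alpha e^{M|k|-\pi|k|/2\delta},\qquad\omega=\omega_{3/2},\qquad\|v\|=\sup_k\frac{|v(k)|_\infty}{\omega(k)} .
$$
To estimate a convolution at $k\ge0$, we separate the interval $[0,k]$ from its complement. At distance $t$ from this interval, the exponentials give an
additional factor that is at most $e^{-2t/\delta}$. In this way we obtain $\omega_\alpha*\omega_\beta\le C\omega_{\alpha+\beta+1}$ for $\alpha,\beta\ge0$, and
\begin{equation}\label{conv}
S_2*\omega\le\left[\min\left\{\frac4{35}\frac{(|k|+2\delta)^{7/2}}{(|k|+\delta)^{3/2}},\ \frac2{M^2}\right\}+C\delta^2\right]\omega .
\end{equation}
The minimum comes from $\int_0^k(\delta+t)e^{-Mt}(\delta+k-t)^{3/2}dt$, by dropping the exponential or by bounding the last factor by $(\delta+k)^{3/2}$.

{\em The linear part.} Let $\chi$ be the indicator function of $[-k_0,k_0]$ and $\mathcal Tv=6(k^2+\delta^2)^{-1}S_2*v$.
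We claim that $I-\chi\mathcal T$ has a uniformly bounded inverse on even scalar functions with the norm $\|\cdot\|$.
After scaling, $\mathcal T$ is the Fourier transform of the compact operator $6(1-\partial_X^2)^{-1}\sech^2X$ on $L^2$.
The kernel of $-\partial_X^2+1-6\sech^2X$ is spanned by an odd function, and $(1-\chi)\mathcal T$ has norm $O(\delta^2)$ on $L^2$.
So $I-\chi\mathcal T$ is uniformly invertible on even $L^2$ functions.

Let $v-\chi\mathcal Tv=g$ with $\|g\|\le1$. Then $\|v\|_{L^2}\le C\|g\|_{L^2}\le C\delta^2$. As $\|S_2\|_{L^2}\le C\delta^{3/2}$, we get $|\mathcal Tv|\le C\delta^{3/2}$ everywhere.
In particular $\|v\|$ is finite. By (\ref{conv}), there is an absolute constant $R$ such that $|\mathcal Tv|\le\frac34\|v\|\omega$ for $|k|\ge R\delta$.
For $|k|\le R\delta$ we have $|\mathcal Tv|\le C\delta^{3/2}\le C\omega$. Hence $\|v\|\le C+\frac34\|v\|$, and the claim follows.

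{\em The fixed point.} Write $V=S+v$ and $v=v_0+\tilde v$ with $v_0=\langle v\rangle$. Put $\mathcal N(v)=6S*v*v+2v^{*3}$. Problem (\ref{trunc}) is equivalent to
\begin{align}
\tilde v&=\chi K_k\left[m\left(k^2S+6S_2*v-\delta^2v+\mathcal N(v)\right)\right],\label{fp1}\\
v_0-\chi\mathcal Tv_0&=\frac{\chi}{k^2+\delta^2}\left\langle m\left(6S_2*\tilde v-\delta^2\tilde v+\mathcal N(v)\right)\right\rangle-(1-\chi)S .\label{fp2}
\end{align}
Given $v$, we define a new $\tilde v$ by (\ref{fp1}), insert it into the linear terms on the right of (\ref{fp2}), and solve for a new $v_0$.
This map preserves the symmetries. The source terms satisfy $\|k^2S\|+\|(1-\chi)S\|\le CM^{-1/2}$.
By (\ref{conv}), the linear terms in (\ref{fp1}) have norm at most $CM^{-2}\|v\|$, and those on the right of (\ref{fp2}) have norm at most $C\|\tilde v\|$.
Since $S\le\omega_0$, both $S*\omega*\omega$ and $\omega^{*3}$ are at most $C(k^2+\delta^2)\omega$ for $|k|\le k_0$.
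Thus the ball $\|v\|\le\kappa$ is mapped into the ball of radius $C(M^{-1/2}+M^{-2}\kappa+\kappa^2)$, with Lipschitz constant $C(M^{-2}+\kappa)$.

We fix $M$ so large that this map is a contraction of the ball and that (\ref{contraction}) holds. The fixed point satisfies the first bound in (\ref{V-bounds}).
The second bound then follows from (\ref{fp1}).

{\em The limit.} The functions $W^\delta(k)=e^{\pi k/2\delta}V(k)$ are uniformly bounded on $(0,\frac12]$, and
$\limsup_{\delta\to0}|W^\delta(k)-1|_\infty\le\kappa\omega_*(k)$.
In the integral $e^{\pi k/2\delta}V^{*3}(k)$, a negative argument $k_j$ produces a factor $e^{-\pi|k_j|/\delta}$. Such arguments contribute $O(\delta)$.
Hence $W^\delta(k)=\mathcal F(W^\delta)(k)+O(\delta k^{-2})$. Along any sequence $\delta\to0$, the function
$\eta(k)=\limsup|W^\delta(k)-W(k)|_\infty$ satisfies $\eta\le2\kappa\omega_*$, and $\eta\le\mathcal V\eta$ by Fatou's lemma. By (\ref{contraction}), $\eta=0$.
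\end{proof}

The function $\Psi_\sigma$ is real and satisfies
\begin{equation}\label{equiv}
\Psi_{-\sigma}(-X)=\Psi_\sigma(X)=\Psi_{\sigma+2\pi\delta}(X+2\pi\delta).
\end{equation}
Gradients and inner products $(\cdot,\cdot)$ below refer to $H^1(\R)$.

\begin{lemma}\label{lem-approx}
Uniformly in $\sigma\in\R$ and for $0\le j\le3$, we have
\begin{gather}
\|\partial_\sigma^j(\Psi_\sigma-\Sigma_\sigma)\|_{H^1}\le C\delta,\qquad\|\Psi_\sigma-\Sigma_\sigma\|_{L^2}\le C\delta^{3/2},\label{close}\\
\|\partial_\sigma^j\nabla J_\delta(\Psi_\sigma)\|_{H^1}\le Cr_\delta,\qquad r_\delta:=\delta^{-6}e^{-\pi k_0/2\delta}.\label{residual}
\end{gather}
Furthermore, there is a constant $c_\delta$ such that
\begin{equation}\label{action-approx}
J_\delta(\Psi_{\delta s})=c_\delta-4\pi\delta^{-3}e^{-\pi/2\delta}\left(\Theta\cos s+o(1)\right)\quad\mbox{as }\delta\to0,
\end{equation}
where the remainder is small in the uniform $C^2$ norm with respect to $s$.
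\end{lemma}

\begin{proof}
If $g(k,y)$ is $2\pi$-periodic in $y$ and $I$ is an interval of length one, then Parseval's identity in the index of the cell gives
$$
\Big\|\int_Ie^{iky}g(k,y)\,dk\Big\|_{L^2(\R)}^2=\int_0^{2\pi}\!\!\int_I|g(k,y)|^2dk\,dy .
$$
Let $\sigma=\delta s$ and $U_s(y)=\delta\Psi_\sigma(\delta y)=\int e^{ik(y-s)}V(k,y)\,dk$.
The derivatives $\partial_\sigma$ and $\partial_X$ act on $V$ as $-ik/\delta$ and $(\partial_y+ik)/\delta$. Summing over unit intervals and using (\ref{V-bounds}), we get (\ref{close}).
By (\ref{trunc}),
$$
-U_s''+\delta^2mU_s-2mU_s^3=-2m\int_{k_0<|k|\le3k_0}e^{ik(y-s)}V^{*3}(k,y)\,dk .
$$
Since $|V^{*3}(k)|_\infty\le Ce^{-\pi|k|/2\delta}$, estimate (\ref{residual}) follows.

We have $J_\delta(\Psi_{\delta s})=\delta^{-3}A(s)$, where $A(s)$ is the integral over $y\in\R$ of
$$
U_s'^2+\delta^2mU_s^2-mU_s^4=\int e^{ik(y-s)}g(k,y)\,dk,\qquad g=V^\sharp*V^\sharp+\delta^2m\,V*V-mV^{*4},
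$$
and $V^\sharp=(\partial_y+ik)V$. The function $g$ is continuous in $k$. By (\ref{equiv}), $A$ is even and $2\pi$-periodic.
To compute its Fourier coefficients, we unfold the integral over $(y,s)\in\R\times[0,2\pi]$ into one over $[0,2\pi]\times\R$ and apply Fourier inversion in $s$. This gives
$$
A(s)=\sum_jA_je^{-ijs},\qquad A_j=A_{-j}=2\pi\left\langle e^{ijy}g(j,y)\right\rangle .
$$
Since $4k_0<3$, we have $A_j=0$ for $j\ge3$. Also $A_2=O(e^{-\pi/\delta})$.

Consider $e^{\pi/2\delta}g(1,y)$. The quadratic terms are integrals of bounded functions over $[1-k_0,k_0]$, so they are $O(\sqrt\delta)$.
In the quartic term, the region where some argument is negative contributes $O(\delta)$, and the region where some argument lies in $(\frac12,k_0]$ contributes $O(\sqrt\delta)$.
The remaining region is $\Delta$. By Lemma \ref{lem-trunc} and dominated convergence, $e^{\pi/2\delta}A_1\to-2\pi\Theta$. This proves (\ref{action-approx}).
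\end{proof}

\section{Properties of the bound states bifurcating on $\Gamma$}

Let $J_0$ be the functional $J_\delta$ with $m_\delta$ replaced by $1$. As $m-1$ has a bounded primitive,
\begin{equation}\label{homog}
\Big|\int_\R(m_\delta-1)g\,dX\Big|\le C\delta\|g'\|_{L^1},\qquad g\in W^{1,1}(\R).
\end{equation}
Hence $J_\delta-J_0$ and all its derivatives are $O(\delta)$ on bounded subsets of $H^1(\R)$. We recall that $J_0(\Sigma_\sigma)=\frac43$.
The Hessian of $J_0$ at $\Sigma_\sigma$ has one negative direction and its kernel is spanned by $\Sigma_\sigma'$.
It is invertible on $\mathcal H_\sigma=\{h:(h,\Sigma_\sigma')=0\}$.

\begin{lemma}\label{lem-reduction}
There is $\eta_0>0$ such that, for small $\delta$, the solutions of (\ref{ode}) within $H^1$ distance $\eta_0$ of $\{\Sigma_\sigma\}_{\sigma\in\R}$
are, up to translations by periods, exactly two functions $\psi_0$ and $\psi_\pi$. They are even about $0$ and $\pi\delta$, respectively, and satisfy
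\begin{gather}
\|\psi_s-\Sigma_{\delta s}\|_{H^1}\le C\delta,\qquad\|\psi_s-\Sigma_{\delta s}\|_{L^2}\le C\delta^{3/2},\qquad s\in\{0,\pi\},\label{psi-close}\\
J_\delta(\psi_\pi)-J_\delta(\psi_0)=8\pi\delta^{-3}e^{-\pi/2\delta}(\Theta+o(1)).\label{J-gap}
\end{gather}
Both are nondegenerate critical points of $J_\delta$. The Morse index of $\psi_0$ is one. The Morse index of $\psi_\pi$ is two, and its Hessian is negative on a function that is odd about $\pi\delta$.
\end{lemma}

\begin{proof}
Consider the system
$$
\nabla J_\delta(\Psi_\sigma+h)=\lambda\Sigma_\sigma',\qquad(h,\Sigma_\sigma')=0
$$
for $(h,\lambda)\in H^1\times\R$. By (\ref{close}) and (\ref{homog}), its derivative in $(h,\lambda)$ is uniformly invertible in a fixed neighborhood of the origin,
and its derivatives up to order three in all variables are uniformly bounded. By (\ref{residual}) and the implicit function theorem, it has a unique solution
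$(h(\sigma),\lambda(\sigma))$ in this neighborhood. This solution and its first two derivatives in $\sigma$ are $O(r_\delta)$.

Put $F(\sigma)=J_\delta(\Psi_\sigma+h(\sigma))$. By (\ref{equiv}) and uniqueness, $F$ is even and $2\pi\delta$-periodic. In the identity
$$
F(\sigma)-J_\delta(\Psi_\sigma)=\int_0^1\big(\nabla J_\delta(\Psi_\sigma+th(\sigma)),h(\sigma)\big)\,dt,
$$
both factors are $O(r_\delta)$ together with two derivatives in $\sigma$. Since
$$
r_\delta^2=\delta^{-12}e^{-\pi/\sqrt\delta}e^{-\pi/2\delta}=o(e^{-\pi/2\delta}),
$$
expansion (\ref{action-approx}) also holds for $F(\delta s)$. By Proposition \ref{prop-Theta} and the symmetry of $F$, its critical points are exactly $\sigma\in\pi\delta\Z$,
and $F''(0)>0>F''(\pi\delta)$.

The vector $\xi=\partial_\sigma(\Psi_\sigma+h(\sigma))$ equals $-\Sigma_\sigma'+O(\delta)$, and $F'=\lambda(\Sigma_\sigma',\xi)$.
So $\Psi_\sigma+h(\sigma)$ solves (\ref{ode}) if and only if $F'(\sigma)=0$. Conversely, let $\psi$ be close to some $\Sigma_{\sigma_0}$.
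Then $(\psi-\Psi_\sigma,\Sigma_\sigma')$ changes sign near $\sigma_0$, so $\psi=\Psi_\sigma+h$ with a small $h\in\mathcal H_\sigma$. If $\psi$ is a solution, then $h=h(\sigma)$.
This proves the classification, as well as (\ref{psi-close}) and (\ref{J-gap}).

At a critical point, differentiation of the system gives $\nabla^2J_\delta\,\xi=\lambda'\Sigma_\sigma'$. Therefore the decomposition $H^1=\R\xi\oplus\mathcal H_\sigma$ is orthogonal for the Hessian.
On $\mathcal H_\sigma$ the Hessian is nondegenerate with index one, and its value on $\xi$ is $F''(\sigma)$. By (\ref{equiv}), $\xi$ is odd about $\sigma$.
\end{proof}

\begin{lemma}\label{lem-compact}
Let $\delta_j\to0$, and let $\psi_j\in H^1(\R)$ be positive solutions of (\ref{ode}) with $\delta=\delta_j$.
Assume that either all $\psi_j$ are single-hump, or $J_{\delta_j}(\psi_j)\le2$ for all $j$. Then $\inf_\sigma\|\psi_j-\Sigma_\sigma\|_{H^1}\to0$.
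\end{lemma}

\begin{proof}
Every solution satisfies $J_\delta(\psi)=\int m_\delta\psi^4=\frac12\int(\psi'^2+m_\delta\psi^2)$. In the second case, $\psi_j$ is thus bounded in $H^1$.
In the first case, $\frac34\le\max\psi_j^2\le\frac32$ by Lemma \ref{lem-shoot}. In both cases $\psi_j$ is bounded in $W^{2,\infty}$.

Let $X_j$ be any local maximum of $\psi_j$, so that $\psi_j(X_j)\ge c$. A subsequence of $\psi_j(\cdot+X_j)$ converges in $C^1_{\rm loc}$ to a nonnegative solution of
$\psi''+f(\psi)=0$ with $\psi'(0)=0$ and $\psi(0)\ge c$. Such a solution is constant, periodic, or equal to $\Sigma_0$.
In the first case the limit is monotone on $(0,\infty)$ with $\psi(0)>c$, and in the second case it belongs to $H^1$. So it is $\Sigma_0$.

Suppose that, in the second case, $\psi_j$ has two local maxima along a subsequence. If their distance stays bounded, then it tends to zero, since $\Sigma_0$ has only one critical point.
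This contradicts the strict concavity of $\psi_j$ where $\psi_j>c$. If the distance is unbounded, then $\limsup J_{\delta_j}(\psi_j)\ge\frac83>2$, again a contradiction.
Hence $\psi_j$ is single-hump for large $j$. Now (\ref{p-bottom}) gives uniform exponential decay of $\psi_j$ and $\psi_j'$ away from $X_j$, and the convergence holds in $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-small}]
We use the inequality $\|u\|_{L^\infty}^2\le\|u\|_{L^2}\|\partial_xu\|_{L^2}$. It holds on $\Gamma$ because every point lies on a copy of $\R$ contained in $\Gamma$.

{\em (i) and (ii).} Let $\phi$ be a positive bound state with $H_\Lambda(\phi)\le2\mu\epsilon^3$. From
$\|\partial_x\phi\|_{L^2}^2+\epsilon^2\|\phi\|_{L^2}^2=2H_\Lambda(\phi)$ we get $\|\phi\|_{L^\infty}^2\le2\mu\epsilon^2$.
The difference $d=\phi_+-\phi_-$ of its restrictions to the two semicircles of a ring vanishes at the ends of an interval of length $\pi$, and
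$$
-d''+\epsilon^2d=2(\phi_+^2+\phi_+\phi_-+\phi_-^2)\,d .
$$
The first Dirichlet eigenvalue is $1$, so $d=0$ for small $\epsilon$. Thus $\phi$ corresponds to a solution of (\ref{ode}) with $J_\delta\le2$.

By Lemmas \ref{lem-reduction} and \ref{lem-compact}, all states considered in (i) are translates of $\psi_0$ or $\psi_\pi$ when $\epsilon$ is small.
A localized function has at most one center of symmetry, so $\phi_\rg$ corresponds to $\psi_0$ and $\phi_\lk$ to $\psi_\pi$.
Part (ii) follows from (\ref{scaling}), (\ref{psi-close}), and (\ref{J-gap}), because $\pi/2\delta=\pi^2/(\nu\epsilon)$ and $8\pi\mu(\epsilon/\delta)^3=64\pi^4/(\ell\nu^2)$.

{\em The mass.} Two integrations by parts give $\int(m_\delta-1)\Sigma_\sigma^2=O(\delta^2)$. By (\ref{scaling}) and (\ref{psi-close}), both families satisfy
\begin{equation}\label{mass}
Q=2\mu\epsilon\left(1+O(\epsilon^{3/2})\right).
\end{equation}
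Write the derivative of $\phi$ with respect to $\epsilon^2$ at fixed $x$ as $\epsilon^{-1}\zeta(X)$, with $X$ measured from the center of the wave.
Then $\zeta$ is even and $-\zeta''+m_\delta(1-6\psi^2)\zeta=-m_\delta\psi$. By (\ref{homog}), this operator converges in norm, as a map from even $H^1$ to even $H^{-1}$ functions,
to the invertible operator $-\partial_X^2+1-6\Sigma_0^2$. The right-hand side converges to $-\Sigma_0$ in $H^{-1}$. Hence $\zeta\to\frac12(X\Sigma_0)'$ in $H^1$, and
\begin{equation}\label{slope}
\frac{dQ}{d(\epsilon^2)}=\frac{2\mu}{\epsilon}\int_\R m_\delta\psi\zeta\,dX=\frac\mu\epsilon(1+o(1))>0 .
\end{equation}

{\em (iii).} Consider $L_+=-\partial_x^2+\epsilon^2-6\phi^2$ and $L_-=-\partial_x^2+\epsilon^2-2\phi^2$ on $L^2(\Gamma)$. Their essential spectra lie in $[\epsilon^2,\infty)$.
Since $\phi>0$, the operator $L_-$ is nonnegative and its kernel is spanned by $\phi$. The exchange of the upper and lower semicircles commutes with $L_+$.
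Functions that are antisymmetric under this exchange vanish on the links, and on them $L_+\ge1-6\|\phi\|_{L^\infty}^2>0$.
So $L_+$ is invertible, with the Morse index given in Lemma \ref{lem-reduction}.

For $\phi_\rg$ the index is one. Equation (\ref{NLS}) is globally well posed in $H^1(\Gamma)$, by the algebra property of this space and the conservation of $E$ and $Q$.
By \cite{GSS}, a standing wave is orbitally stable if the Hessian of the action has exactly one negative eigenvalue, its kernel is spanned by $i\phi$,
the rest of its spectrum is positive and bounded away from zero, and $dQ/d(\epsilon^2)>0$. All these conditions have been verified.

For $\phi_\lk$, we restrict $L_\pm$ to functions that are odd about $x=L/2$. There $L_-$ is positive definite and $L_+$ has a negative eigenvalue.
The essential spectrum of $L_++\lambda^2L_-^{-1}$ stays in $[\epsilon^2,\infty)$. The bottom of its spectrum is continuous in $\lambda$, is negative at $\lambda=0$,
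and is at least $2\lambda-4\|\phi\|_{L^\infty}^2$ for $\lambda>0$. So zero is an eigenvalue for some $\lambda>0$.
The eigenfunction solves $L_-L_+v=-\lambda^2v$, which means that $\pm\lambda$ are eigenvalues of the linearization of (\ref{NLS}).

{\em (iv).} The first assertion follows from (\ref{mass}) and (\ref{slope}). By \cite[Theorem 1.1]{Dov}, for every $q>0$ there is a ground state $u$ of mass $q$, and $E(u)<0$.
The function $|u|$ is also a ground state. It solves (\ref{stat}) for some real $\Lambda$ and is therefore positive. Equality of the kinetic energies of $u$ and $|u|$ shows that the phase of $u$ is constant.
So we may assume that $u>0$.

We have $\Lambda q=E(u)-\|u\|_{L^4}^4<0$, and $\|\partial_xu\|_{L^2}^2<\|u\|_{L^4}^4\le q\|u\|_{L^\infty}^2$. It follows that $\|u\|_{L^\infty}\le q$ and $|\Lambda|\le2q^2$.
Thus $\Lambda\in(-\Lambda_0,0)$ for small $q$. We now use the fact that ground states have least action \cite{DST}.
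Namely, take $\phi_\rg$ at this frequency and choose $t>0$ with $Q(t\phi_\rg)=q$. Then
$$
H_\Lambda(u)\le H_\Lambda(t\phi_\rg)=(2t^2-t^4)H_\Lambda(\phi_\rg)\le H_\Lambda(\phi_\rg).
$$
By (i) and (ii), $u$ is a translate of $\phi_\rg$. Its frequency is determined by $q$, which proves uniqueness.

Finally, along either family we have $dH_\Lambda/d(\epsilon^2)=Q$. By (\ref{slope}), the function $H_\Lambda(\phi)-\epsilon^2q$ is convex in $\epsilon^2\in(0,\Lambda_0)$.
It is minimal at the value $\epsilon_\lk(q)$ or $\epsilon_\rg(q)$ where $Q=q$, and its minimum is $E_\lk(q)$ or $E_\rg(q)$.
Hence $E_\lk(q)-E_\rg(q)$ lies between the values of (\ref{gap-action}) at $\epsilon_\lk(q)$ and at $\epsilon_\rg(q)$.
By (\ref{mass}), both satisfy $1/\epsilon=2\mu/q+O(q^{1/2})$. This gives (\ref{gap-energy}).
\end{proof}

\section{Discussions}

The conjecture of \cite{PS} was based on counting humps: $\phi_\rg$ has a maximum on each of two semicircles, whereas $\phi_\lk$ has only one.
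This count gives the right order of the two actions when the waves are narrow. The exchange of order forces other states to appear.

\begin{proposition}\label{prop-sharp}
For every $L>0$, we have $H_\Lambda(\phi_\rg)/H_\Lambda(\phi_\lk)\to2$ as $\Lambda\to-\infty$. In particular, $\phi_\rg$ is not a ground state for large $|\Lambda|$.
Moreover, for some $\Lambda<0$ there is a single-hump bound state whose maximum is not at the midpoint of a link or a ring.
\end{proposition}

\begin{proof}
As $\delta\to\infty$, the coefficient $m_\delta$ equals a constant $\bar m$ on a growing interval around the center of the wave, where $\bar m=m(0)$ or $\bar m=m(\pi)$.
As in Lemma \ref{lem-compact}, the centered profile converges in $H^1$ to $\sech(\sqrt{\bar m}X)$. So $J_\delta\to\frac43\sqrt{\bar m}$, and the ratio of the actions tends to $2$.
A ground state has least action, as shown in the proof of Theorem \ref{thm-small}(iv), which gives the second assertion.

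By continuity and (\ref{gap-action}), the two actions are equal at some $\Lambda$, which we fix. For $\sigma\in[0,\pi\delta]$, Proposition \ref{prop-half} provides
monotone decaying solutions on the half-lines $\pm(X-\sigma)\ge0$, with zero derivative and with values $a_\pm(\sigma)$ at $X=\sigma$.
After the change of variable $X\mapsto\sigma\pm X$, they are nondegenerate critical points of
$$
\int_0^\infty\left[\psi'^2+m_\delta(\sigma\pm X)(\psi^2-\psi^4)\right]dX
$$
on $H^1(0,\infty)$. Integration by parts shows that this functional and its derivatives in $\psi$ are Lipschitz in $\sigma$.
By the implicit function theorem and uniqueness, as in the proof of Theorem \ref{thm-global}, the critical points and the critical values $I_\pm(\sigma)$ are Lipschitz in $\sigma$.
Only the explicit dependence on $\sigma$ contributes to $I_\pm'$, and we find $I_\pm'=\mp m_\delta(\sigma)(a_\pm^2-a_\pm^4)$ almost everywhere. Therefore
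$$
0=(I_++I_-)\Big|_{\sigma=0}^{\sigma=\pi\delta}=\int_0^{\pi\delta}m_\delta(\sigma)\left[\Phi(a_+)-\Phi(a_-)\right]d\sigma .
$$
Since $\Phi$ increases on $(c,\infty)$, we have $a_+=a_-$ at some $\sigma\in(0,\pi\delta)$. There the two halves join to form the required state.
\end{proof}

Sections 3 and 4 make little use of the graph. They apply to every bounded positive coefficient $m$ of mean one that is even, $2\pi$-periodic,
and nonincreasing and nonconstant on $(0,\pi)$. For all such coefficients the splitting constant is positive, however large the modulation.
This includes graphs in which each ring is replaced by any number $N\ge2$ of parallel edges of equal length.
Our proof of uniqueness at all frequencies, on the other hand, uses $N=2$ through Lemma \ref{lem-super}.

We have not obtained explicit values of $\Lambda_0$ and $q_0$, and we do not identify the ground state at intermediate masses.
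It also remains open whether the actions of $\phi_\lk$ and $\phi_\rg$ cross at only one frequency.

\end{document}
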